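\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\D}{\overrightarrow{\nabla}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Ric}{\mathsf{Ric}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Definite signature conformal holonomy:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Armstrong's classification of Tractor holonomy in
definite signature. A preserved subbundle determines a parallel self-adjoint operator
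$S$ on the Tractor bundle, whose square is one or zero. A single normalisation of the
canonical null Tractor then produces a metric whose Schouten tensor is the restriction
of $S$. The Einstein metrics and the decomposition theorem are read off from this
identity, for degenerate and non-degenerate subbundles alike, and the lists of groups
follow from Berger's Riemannian list.
\end{abstract}

\tableofcontents

\section{Introduction}

A conformal manifold has no distinguished connection on its tangent bundle. It has
been known since Cartan and Thomas that it does have one on a larger bundle, the
\emph{Tractor bundle} $\T$; the modern account is that of T.N.~Bailey, M.G.~Eastwood
and A.R.~Gover \cite{BEG}. In definite signature, the holonomy groups of this
connection were classified by S.~Armstrong \cite{Arm}. The central step, a conformal
version of the de Rham decomposition, was also obtained by F.~Leitner \cite{Leit}.

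Our purpose is to prove the whole classification by a shorter route. Throughout,
$(M,[g])$ is a connected manifold of dimension $n\geq 3$ with a positive definite
conformal structure. Holonomy means restricted holonomy, so we pass to the universal
cover and take $M$ simply connected. The Tractor holonomy group $H=\Hol(M)$, with Lie
algebra $\h$, is then a connected subgroup of $SO(n+1,1)$; Lorentz groups always stand
for their identity components. The subspaces invariant under $H$ correspond to the
subbundles of $\T$ preserved by the connection.

The classification consists of four statements.

\begin{prop}\label{irr}
If $H$ acts irreducibly, then $H=SO(n+1,1)$.
\end{prop}

\begin{theo}[Decomposition]\label{dec}
Let $K\subset\T$ be a preserved subbundle of rank $k$, $2\leq k\leq n$, and put
$l=k-1$. Away from a closed submanifold of codimension at least two, the conformal
class contains a metric that is locally a product $N_1\times N_2$ of Einstein
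manifolds, of dimensions $l$ and $n-l$, whose Einstein constants $a$ and $b$ satisfy
\begin{equation}\label{ab}
(n-l-1)\,a=(1-l)\,b .
\end{equation}
For each such local product, the Tractor bundles of the factors are canonically
included in $\T$, and
\[ \Hol(M)=\Hol(N_1)\times\Hol(N_2). \]
Conversely, a product of Einstein manifolds obeying \eqref{ab} has a preserved
subbundle of rank $l+1$.
\end{theo}

Call $M$ \emph{indecomposable} if no subbundle of rank $2\leq k\leq n$ is preserved.
It remains to treat the indecomposable manifolds with a preserved line. Every Einstein
metric in the conformal class gives such a line, which is null exactly when the metric
is Ricci-flat.

\begin{theo}[Einstein Classification]\label{ein}
Let $M$ be indecomposable and conformal to an Einstein manifold of non-zero scalar
curvature; more generally, let it be indecomposable with a non-null preserved line.
Then $n\geq4$ and $H$ is one of
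\begin{itemize}
\item[-] $SO(n,1)$ or $SO(n+1)$,
\item[-] $SU(m)$ with $2m=n+1$, or $Sp(m)$ with $4m=n+1$,
\item[-] $G_2$ with $n=6$, or $Spin(7)$ with $n=7$.
\end{itemize}
Each of these groups is realised.
\end{theo}

\begin{theo}[Ricci-flat Classification]\label{flat}
Let $M$ be indecomposable and conformally Ricci-flat; more generally, let it be
indecomposable with a null preserved line. Then $n\geq 4$ and $H=G\ltimes\R^n$, where
$G$ is the holonomy group of the Ricci-flat metric and is one of
\begin{itemize}
\item[-] $SO(n)$,
\item[-] $SU(m)$ with $2m=n$, or $Sp(m)$ with $4m=n$,
\item[-] $G_2$ with $n=7$, or $Spin(7)$ with $n=8$.
\end{itemize}
Each of these groups is realised.
\end{theo}

The factors in Theorem \ref{dec} are Einstein, and those of dimension at most three
have trivial Tractor holonomy. By induction on $n$, therefore, $H$ is either
$SO(n+1,1)$ or a (possibly empty) product of groups from the two lists.

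The main difficulty is to get from a preserved subbundle to a metric. Paper \cite{Arm}
builds two umbilical foliations, selects a Weyl connection making both totally
geodesic, proves that this connection is metric, and then calculates its rho-tensor;
preserved lines and degenerate subbundles have arguments of their own. Leitner
\cite{Leit} works instead with the system of equations obeyed by a normal conformal
Killing form; see also the book \cite{BJ}. Very recently M.~Hammerl \cite{Ham} has
proved a Berger criterion for conformal holonomy in all signatures, by way of a
curvature completion theorem, and has revisited the definite case in that framework.

The closest precedent for our method is a later paper of Armstrong
\cite[Theorem 3.1]{Arm2}. It shows, for general parabolic geometries, that a suitable
parallel involution of the \emph{adjoint} Tractor bundle singles out a Weyl connection
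whose rho-tensor is non-degenerate, parallel, and given by the involution. The idea of
identifying the rho-tensor with an involution is thus his. What we add is that on the
standard Tractor bundle one can write down the metric first, after which the
identification takes two differentiations (Lemma \ref{key}), and that this works just
as well for an operator of square zero. No Weyl connections, umbilical foliations or
Killing forms are needed, and one normal form covers every rank, degenerate or not. The
product formula for the holonomy likewise needs only one proof. For the two lists we
keep the strategy of \cite{Arm} -- a metric cone in one case, a dichotomy on
translations in the other -- and remove most of the calculation.

Section 2 fixes notation and states the results we quote. Section 3 establishes the
normal form, and Section 4 deduces the decomposition theorem. Sections 5 and 6 prove
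the two lists. An addendum proves the one fact needed about the Lorentz group, so that
Berger's is the only classification theorem assumed.

\section{Tractor Connection: Theory}

\subsection{The connection}

We recall the definition from \cite{BEG}. Let $g$ be a metric in the conformal class,
with Levi-Civita connection $\nabla$ and curvature $R$. Its Schouten tensor $P$, which
we also view as an endomorphism of $TM$, is determined by
\begin{equation}\label{ric}
\Ric=(n-2)P+(\mathrm{tr}\,P)\,g .
\end{equation}
(The rho-tensor of \cite{Arm} is $-P$.) The metric $g$ splits the Tractor bundle as
\[ \T=\R Y\oplus TM\oplus\R X . \]
The Tractor metric $\la\,,\ra$ equals $g$ on $TM$; the sections $X$ and $Y$ are null,
orthogonal to $TM$, and have $\la X,Y\ra=1$. The Tractor connection preserves
$\la\,,\ra$ and is given, for vector fields $v$ and $w$, by
\begin{equation}\label{conn}
\D_vX=v,\qquad \D_vY=Pv,\qquad \D_vw=\nabla_vw-P(v,w)X-g(v,w)Y .
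\end{equation}
The bundle, its metric and its connection do not depend on $g$. The splitting does,
but all we need to know about this is that \emph{replacing $g$ by $f^2g$, $f>0$,
replaces $X$ by $fX$}.

Write $F$ for the curvature of $\D$. As $P$ is symmetric and $\nabla$ is torsion-free,
\begin{equation}\label{FX}
F(u,v)X=\D_uv-\D_vu-[u,v]=0 .
\end{equation}

The factors in Theorem \ref{dec} may have dimension $d=1$ or $2$. For such a factor,
with $\Ric=2\mu(d-1)g$ and $\mu$ constant, the Tractor connection is defined by
\eqref{conn} with $P=\mu g$. For $d=2$ this is the convention of \cite{Arm}. For $d=1$
the holonomy is trivial whichever $\mu$ is used.

\subsection{Quoted results}\label{quoted}

Besides textbook Lie theory and the local de Rham theorem, we use the following. None
of them concerns conformal geometry.

\begin{itemize}
\item[(A)] \emph{Ambrose--Singer} \cite[II.8]{KN}. The holonomy algebras of a
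connection on a vector bundle $E$ over a connected base form the smallest preserved
subbundle of $\mathrm{End}\,E$ containing all values of the curvature.

\item[(B)] \emph{Berger's list, Ricci-flat case} \cite{Ber}, \cite[Chapter 10]{Bes}.
If a Ricci-flat Riemannian manifold of dimension $d\geq4$, complete or not, has
irreducible restricted holonomy, then that holonomy is $SO(d)$, $SU(d/2)$, $Sp(d/4)$,
$G_2$ ($d=7$) or $Spin(7)$ ($d=8$). All these groups are semisimple.

\item[(C)] \emph{Special holonomy metrics.} Each of $SU(m)$ ($m\geq2$), $Sp(m)$
($m\geq1$), $G_2$ and $Spin(7)$ is the holonomy group of a compact simply connected
Ricci-flat manifold \cite{Joy}. Apart from $SU(2)=Sp(1)$, each is also the holonomy
group of a cone $dt^2+t^2g$ over an Einstein manifold $(M^n,g)$ with $\Ric=(n-1)g$
\cite{Bar,BG,Bry}. This is used only to realise the groups.

\item[(D)] \emph{Analyticity.} A metric with $\Ric=\lambda g$, $\lambda$ constant, is
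real analytic in normal coordinates \cite{DK}. The restricted holonomy of an analytic
connection over a connected base is unchanged on passing to a non-empty connected open
subset \cite[II.10]{KN}. This is used only to compare $M$ with a product neighbourhood.
\end{itemize}

\section{Preserved Subbundles}

\subsection{The normal form}

Everything rests on the following observation.

\begin{lemm}\label{key}
Let $S$ be a parallel self-adjoint endomorphism of $\T$ whose square is a multiple of
the identity. On the open set where $\la SX,X\ra>0$, rescale the metric so that
$\la SX,X\ra=1$. For this metric,
\[ Y=SX\qquad\text{and}\qquad P=S|_{TM}. \]
\end{lemm}

\begin{proof}
Differentiating $\la SX,X\ra=1$ gives $\la SX,v\ra=0$ for all $v\in TM$. Moreover $SX$
is null, since $\la SX,SX\ra=\la S^2X,X\ra=0$. The only null Tractor orthogonal to
$TM$ and having product $1$ with $X$ is $Y$. So $Y=SX$, and differentiating this gives
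$Pv=Sv$.
\end{proof}

\begin{prop}\label{normal}
Let $K$ be a preserved subbundle, $0\neq K\neq\T$. Away from a closed set $\Sigma$,
described in Lemma \ref{sing}, there are a metric $g$ in the conformal class, a
$\nabla$-parallel subbundle $U\subset TM$ and a constant $\mu$ such that
\begin{equation}\label{nf}
\begin{aligned}
K&=\R(Y+\mu X)\oplus U, &\qquad P|_U&=\mu\,\mathrm{Id},\\
K^\perp&=\R(Y-\mu X)\oplus U^\perp, & P|_{U^\perp}&=-\mu\,\mathrm{Id}.
\end{aligned}
\end{equation}
Conversely, if $U$ is $\nabla$-parallel and $P$ has this form, then the bundle $K$
defined by \eqref{nf} is preserved.
\end{prop}

\begin{proof}
Suppose $K$ is non-degenerate. The statement is symmetric in $K$ and $K^\perp$, so we
may take $K$ positive definite. Let $\pi$ be the orthogonal projection onto $K$, and
$S=2\pi-\mathrm{Id}$. Then $\la SX,X\ra=2|\pi X|^2$, so Lemma \ref{key} applies away
from $\Sigma=\{\pi X=0\}$. It says that the reflection $S$ exchanges $X$ and $Y$ and
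acts on $TM$ as $P$. Taking eigenspaces gives \eqref{nf} with $\mu=1$.

Suppose $K$ is degenerate. Then $L=K\cap K^\perp$ is a preserved null line bundle. Let
$\Sigma$ be the set where $L\perp X$, that is, where $L=\R X$. It has no interior,
because $\D_vX=v$. For $Z\in L$, the element $F(u,v)Z$ of $L$ is orthogonal to $X$ by
\eqref{FX}, so it vanishes away from $\Sigma$. Hence $L$ is flat, and is spanned by a
parallel section $I$. Lemma \ref{key}, applied to $S=\la\,\cdot\,,I\ra I$, gives
$Y=\pm I$ and $P=0$ away from $\Sigma$. Since $\R Y\subset K\subset Y^\perp=\R Y\oplus
TM$, we get \eqref{nf} with $\mu=0$.

In both cases $U$ is parallel: for a section $w$ of $U$, the vector $\nabla_vw$ is the
$TM$ component of $\D_vw\in K$.

For the converse put $J=Y+\mu X$, and let $v_1$ be the $U$ component of $v$. For
sections $w$ of $U$, equation \eqref{conn} reads
\begin{equation}\label{onK}
\D_vJ=2\mu\,v_1,\qquad \D_vw=\nabla_vw-g(v_1,w)J ,
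\end{equation}
so $K$ is preserved.
\end{proof}

\subsection{The singular set}

The set $\Sigma$ has been studied in detail in \cite{Gov,AL,CGH}. We need only its
size, which can be seen directly.

\begin{lemm}\label{sing}
If $K$ is degenerate, $\Sigma$ is discrete. Otherwise it is a (possibly empty)
submanifold, whose codimension is the rank of the positive definite one of $K$,
$K^\perp$. In particular it is empty if that rank is $n+1$.
\end{lemm}

\begin{proof}
Use any metric in the class on $M$. In the degenerate case, $\Sigma$ is the zero set
of $\sigma=\la I,X\ra$. At a zero, $I=cX$ with $c\neq0$, and \eqref{conn} gives
$d\sigma=0$ and $\nabla d\sigma=-cg$ there. So the zero is isolated.

In the non-degenerate case, the derivative of the section $\pi X$ of $K$ at a zero is
$v\mapsto\pi v$. An element of $K$ orthogonal to the image of this map is orthogonal
to both $TM$ and $X$. It is thus a multiple of $X$, so null, so zero. Hence $\pi X$
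vanishes transversally.
\end{proof}

\begin{lemm}\label{thin}
Removing a closed submanifold $\Sigma$ of codimension at least two does not change
$\h$.
\end{lemm}

\begin{proof}
The complement is connected; let $\h'\subset\h$ be its holonomy algebra at a point
$x$. Any smooth loop at $x$ is a $C^1$ limit of loops avoiding $\Sigma$, so parallel
transport around it normalises $\h'$. Thus $\h'$ extends to a preserved subbundle of
$\mathrm{End}\,\T$ over all of $M$. This contains the values of $F$ away from
$\Sigma$, hence everywhere by continuity, and $\h\subset\h'$ by (A).
\end{proof}

\subsection{Einstein spaces}\label{einsp}

The classical relation between Einstein metrics and parallel Tractors is the case
$U=TM$ of Proposition \ref{normal}. A preserved line $K^\perp$ gives, away from
$\Sigma$, a metric with $P=\mu g$, that is $\Ric=2\mu(n-1)g$. Conversely, any such
metric has the parallel Tractor
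\[ I=Y-\mu X,\qquad \la I,I\ra=-2\mu,\qquad I^\perp=\R J\oplus TM . \]
The curvature then annihilates $I$ and $X$, hence $Y$ and $J$. Being skew, it
preserves $TM$, and \eqref{onK} gives
\begin{equation}\label{curv}
F(u,v)w=R(u,v)w-2\mu\big(g(v,w)u-g(u,w)v\big).
\end{equation}
In dimension at most three an Einstein metric has constant curvature, so $F=0$ and the
holonomy is trivial. This accounts for the condition $n\geq4$ in Theorems \ref{ein}
and \ref{flat}.

\section{Decomposition Theorem}

\begin{proof}[Proof of Theorem \ref{dec}]
Take $g$, $U$ and $\mu$ from Proposition \ref{normal}. Both $K$ and $K^\perp$ have
rank at least two, so $\Sigma$ has codimension at least two. As $U$ is parallel, $g$
is locally a product $N_1\times N_2$ with $TN_1=U$ and $TN_2=U^\perp$; we take the
$N_i$ simply connected. Since $\mathrm{tr}\,P=\mu(2l-n)$, equation \eqref{ric} shows
that the factors are Einstein, with
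\begin{equation}\label{consts}
a=2\mu(l-1),\qquad b=-2\mu(n-l-1).
\end{equation}
This gives \eqref{ab}. Conversely, as $l-1$ and $n-l-1$ are not both zero, every
solution of \eqref{ab} has the form \eqref{consts}. Because $\Ric$ determines $P$, the
product metric then has $P$ as in \eqref{nf}, and Proposition \ref{normal} supplies
the preserved subbundle.

By \eqref{consts}, the Schouten tensors of $N_1$ and $N_2$ are $\mu\,\mathrm{Id}$ and
$-\mu\,\mathrm{Id}$, the restrictions of $P$. So by \eqref{conn} the inclusion
\[ \T_{N_i}=\R Y\oplus TN_i\oplus\R X\subset\T \]
respects the metrics, and the connections along $N_i$. It is canonical, since $K$
determined $g$ up to a constant factor.

Now \eqref{onK} says that $K$, with its connection, is the pull-back from $N_1$ of the
preserved hyperplane bundle $K_1=\R J\oplus TN_1\subset\T_{N_1}$. In the same way
$K^\perp$ is the pull-back of a hyperplane bundle $K_2\subset\T_{N_2}$. A loop
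$(\gamma_1,\gamma_2)$ therefore acts on $K$ as $\gamma_1$ does on $K_1$, and on
$K^\perp$ as $\gamma_2$ does on $K_2$. The two loops can be chosen independently, so
the image of $\Hol(N_1\times N_2)$ in $GL(K)\times GL(K^\perp)$ is
\[ \Hol(N_1)|_{K_1}\times\Hol(N_2)|_{K_2}. \]
Nothing is lost in these restrictions. Indeed $K_1$, $K_2$ and $K+K^\perp$ have
codimension at most one, and an isometry fixing a hyperplane $Z^\perp$ pointwise has
the form $\mathrm{Id}+c\la\,\cdot\,,Z\ra Z$, so is either the identity or a reflection
of determinant $-1$. Hence
\[ \Hol(N_1\times N_2)=\Hol(N_1)\times\Hol(N_2). \]

Finally, $g$ is locally a product of Einstein metrics, so its normal coordinates form
an analytic atlas on the connected manifold $M\setminus\Sigma$, in which $\D$ is
analytic. By (D) and Lemma \ref{thin},
$\Hol(N_1\times N_2)=\Hol(M\setminus\Sigma)=\Hol(M)$.
\end{proof}

\section{Einstein Spaces: Metric Cones}

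This section proves Theorem \ref{ein}.

\subsection{The list}

Since $H$ is connected, it fixes a vector $I$ spanning the non-null preserved line. It
acts faithfully on $I^\perp$, and also irreducibly: a proper non-zero invariant
subspace $V\subset I^\perp$ would make $V$ or $V\oplus\R I$ violate indecomposability.

If $I$ is spacelike, $I^\perp$ is Lorentzian, and $H=SO(n,1)$ by Lemma \ref{lor} below.

If $I$ is timelike, $K=I^\perp$ is positive definite of rank $n+1$. So $\Sigma$ is
empty, and we have an Einstein metric $g$ on all of $M$ with $\mu>0$. Rescale it by a
constant so that $2\mu=1$. The list then follows from (B) and the next proposition,
which is due to \cite{Arm,Leit}. We prove it by differentiating a single section, a
device familiar from the ambient metric \cite{CG}.

\begin{prop}\label{cone}
If $\Ric=(n-1)g$, the cone $N=(\R^+\times M,\ dt^2+t^2g)$ is Ricci-flat, and its
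holonomy representation is that of $H$ on $I^\perp$.
\end{prop}

\begin{proof}
Pull $K=I^\perp$ and its connection back to $N$; this does not alter the holonomy.
Here $\la J,J\ra=1$, and by \eqref{onK} the map $\theta=\D(tJ):TN\to K$ sends
$\partial_t$ to $J$ and $v$ to $tv$. It is thus an isometry, and turns $\D$ into a
metric connection on $TN$. The torsion of this connection is
$\theta^{-1}F(\cdot,\cdot)(tJ)=0$, so it is the Levi-Civita connection. Its curvature
vanishes when any argument is $\partial_t$ and is otherwise given by \eqref{curv},
whose trace is $\Ric-(n-1)g=0$.
\end{proof}

\subsection{Realisation}

Proposition \ref{cone} and (C) realise $SU(m)$, $Sp(m)$, $G_2$ and $Spin(7)$. The
Riemannian Schwarzschild metrics with cosmological constant give the remaining two
groups, together with the first group of Theorem \ref{flat}.

\begin{prop}\label{generic}
Let $n\geq4$ and $f=1-2\mu r^2+r^{3-n}$. For small $\epsilon$, the metric
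\[ g=f\,d\tau^2+f^{-1}dr^2+r^2g_{S^{n-2}} \]
on $\R\times(0,\epsilon)\times S^{n-2}$ has $\Ric=2\mu(n-1)g$. Its Tractor holonomy is
$SO(n+1)$, $SO(n,1)$ or $SO(n)\ltimes\R^n$, according as $\mu$ is positive, negative
or zero.
\end{prop}

\begin{proof}
The curvature operator of this warped product is diagonal in an adapted orthonormal
frame. Its eigenvalues are $-f''/2$ on the $(\tau,r)$ plane, $-f'/2r$ on the mixed
planes, and $(1-f)/r^2$ on the planes tangent to the sphere. These equal
$2\mu+c\,r^{1-n}$ with, respectively,
\[ c=-\tfrac12(n-2)(n-3),\qquad c=\tfrac12(n-3),\qquad c=-1 . \]
Summing gives the Ricci tensor. As no $c$ is zero, \eqref{curv} shows that the values
of $F$ span $\so(T_xM)$ at every point $x$. Therefore
\[ \so(T_xM)\subset\h_x\subset\so(T_xM)\oplus(J\wedge T_xM), \]
the right-hand side being the stabiliser of $I$. Its second summand is irreducible
under the first, so one of the inclusions is an equality, the same one for all $x$. If
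it were the left one, $TM=\h\cdot\T$ would be preserved, contrary to \eqref{conn}. So
$H$ is the connected stabiliser of $I$.
\end{proof}

\section{Ricci-Flat Spaces}

The following dichotomy is the one used in \cite{Arm}. It is also familiar from affine
holonomy \cite[IV.7]{KN}, \cite{DOV}; for an approach through the ambient metric, see
\cite{Leis}.

\begin{lemm}\label{dich}
Let $g$ be Ricci-flat with irreducible holonomy group $G$, and $n\geq4$. Then either
$H=G\ltimes\R^n$, or there is a parallel Tractor $Z$ with $\la Z,Y\ra=1$.
\end{lemm}

\begin{proof}
Since $P=0$, the Tractor $Y$ is parallel, and $H$ lies in its stabiliser
$SO(n)\ltimes\R^n$. The projection to $SO(n)$ is the action on $Y^\perp/\R Y=TM$, where
$\D$ induces $\nabla$. So $H$ projects onto $G$. The kernel $\h\cap\R^n$ is
$G$-invariant, so it is $\R^n$ or $0$. In the first case $H=G\ltimes\R^n$. In the
second, $\h$ is semisimple by (B). By Weyl's theorem the hyperplane $Y^\perp$ then has
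an invariant complementary line, on which $\h$ acts trivially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
The null line gives a Ricci-flat metric away from a discrete set. Removing that set
keeps $M$ simply connected and, by Lemma \ref{thin}, does not change $H$. The metric
holonomy $G$ is irreducible, as a proper non-zero parallel $U\subset TM$ would give the
preserved bundle $\R Y\oplus U$. So $G$ is on the list (B). The second alternative of
Lemma \ref{dich} would give the preserved bundle $\R Y\oplus\R Z$ of rank two. Hence
$H=G\ltimes\R^n$.

Proposition \ref{generic} realises the case $G=SO(n)$. For the other groups, take a
compact manifold from (C). If $Z=X+V+\varphi Y$ were parallel, with $V$ a vector field,
the $TM$ component of $\D_vZ=0$ would read $\nabla_vV=-v$. Then $\mathrm{div}\,V=-n$,
which compactness forbids. So again $H=G\ltimes\R^n$. These examples are
indecomposable: a proper non-zero subspace invariant under the translations lies
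between $\R Y$ and $Y^\perp$, and $G$ is irreducible on $Y^\perp/\R Y$.
\end{proof}

\section{Addendum: Irreducible Lorentz Groups}

The next lemma contains Proposition \ref{irr}, and was used above for spacelike $I$.
It is a theorem of A.J.~Di Scala and C.~Olmos \cite{DO}, quoted without proof in
\cite{Arm}; several other proofs are discussed in \cite{DLN}. We include one for
completeness, with no claim to new ideas. It combines the convexity of norms of
\cite{KeN} with a limit set argument in the style of \cite{ChG}.

\begin{lemm}\label{lor}
Let $V$ be a Lorentzian vector space of dimension at least four. A connected Lie
subgroup $H\subset SO(V)$ acting irreducibly is all of $SO(V)$.
\end{lemm}

\begin{proof}
Having a faithful irreducible representation, $\h$ is reductive. So $H$ fixes a
generator $\omega$ of the line $\wedge^{d}\h\subset\wedge^{d}\so(V)$, where
$d=\dim\h$. Each point $x$ of the hyperbolic space in $V$ gives a Euclidean metric
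$\la\,,\ra+2\la\,\cdot\,,x\ra^2$, and so a norm on tensors. The function
$\phi(x)=|\omega|_x^2$ is $H$-invariant.

A geodesic whose ends are the null lines $\R p$ and $\R q$ has the form $e^{tB}x$,
where $B$ is a non-zero multiple of $p\wedge q$ and is self-adjoint for the Euclidean
metric at $x$. Writing $\omega=\sum\omega_j$ with $B\omega_j=j\omega_j$,
\[ \phi(e^{tB}x)=\sum_j e^{-2jt}|\omega_j|_x^2 . \]
Thus $\phi$ is convex. If it is bounded on the geodesic, then $B\omega=0$, so
$p\wedge q$ normalises $\h$.

A non-empty sublevel set $C$ of $\phi$ is closed, convex and $H$-invariant. It is
unbounded, since otherwise $H$ would fix its circumcentre. Its points at infinity
therefore form a non-empty invariant set of null lines, and by irreducibility these
lines contain a basis $(p_i)$ of $V$. Being closed and convex, $C$ contains the
geodesic joining any two of them. So every $p_i\wedge p_j$ normalises $\h$, and $\h$ is
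a non-zero ideal of the simple algebra $\so(V)$.
\end{proof}

\begin{rem}
Lemma \ref{key} holds in any signature. The rest of the argument does not carry over
as it stands: in indefinite signature $K\cap K^\perp$ can have rank greater than one,
and the analogue of Lemma \ref{lor} is false. For what happens there, see
\cite{Leis,Ham}.
\end{rem}

\end{document}
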